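\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf Z}\newcommand{\QQ}{\mathbf Q}\newcommand{\RR}{\mathbf R}
\newcommand{\cC}{\mathcal C}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\tS}{\widetilde S}\newcommand{\eps}{\varepsilon}\newcommand{\one}{\mathbf 1}
\newcommand{\good}{\mathrm{good}}\newcommand{\bad}{\mathrm{bad}}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\hol}{hol}\DeclareMathOperator{\ann}{Ann}
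\DeclareMathOperator{\dft}{def}

\begin{document}

\title[Counting cylinders on $\ZZ^d$-covers]{Counting cylinders on $\ZZ^d$-covers of\\ arbitrary translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count maximal cylinders on $\ZZ^d$-covers of compact translation surfaces, up to deck transformations, with no restriction on the genus, on $d$, or on the holonomy. If the base is a Veech surface, or almost any surface in any orbit closure, we obtain quadratic asymptotics with a power saving. For every base surface, we reduce the problem to a Siegel--Veech count on the base, up to an error $o(L^2)$, and we show that no better error term holds in general. The leading constant is the limit of the normalized constants of the intermediate finite covers. This extends results of Artigiani and Pardo on genus $2$ square-tiled surfaces.
\end{abstract}

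\maketitle

\section{Introduction}

On the square torus, families of closed geodesics correspond to pairs $\pm v$ of primitive lattice vectors. The number of those of length at most $L$ is therefore asymptotic to $\pi L^2/2\zeta(2)$. On a compact translation surface of higher genus, closed geodesics fill cylinders, whose number again has quadratic order of growth \cite{Mas88,Mas90}. When there is an asymptotic formula, the coefficient of $\pi L^2$ is called a \emph{Siegel--Veech constant}.

We study the same question on periodic surfaces. Let $\tS$ be a $\ZZ^d$-cover of a compact translation surface $S$, and let $N(\tS,L)$ be the number of maximal cylinders of length at most $L$ on $\tS$, up to the action of $\ZZ^d$. Whether a cylinder of $S$ lifts to a cylinder depends on its homology class, through a condition that the monodromy does not preserve. For this reason the methods for compact surfaces do not apply directly. Artigiani and Pardo \cite[Theorem~A]{AP} proved that
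\begin{equation}\label{eq:asymptotic}
N(\tS,L)=c(\tS)\,\pi L^2+o(L^2)
\end{equation}
when $S$ is square-tiled of genus $2$, $d=1$, and the cover has zero holonomy. We treat all $S$ and all $\tS$.

\subsection{Main results}
Each surface $S$ comes with a finite non-empty set $\Sigma$ of marked points containing its singularities. Covers may be branched over $\Sigma$, and are given by tuples $\eta=(\eta_1,\dots,\eta_d)$ of classes in $H_1(S,\Sigma;\ZZ)$. Orbit closures are taken in strata with marked points and carry their affine measures. We call $S$ a Veech surface if its orbit is closed.

\begin{bigthm}\label{thm:A}
Let $\cM_0$ be an $\SL_2(\RR)$-orbit closure. There exists $\delta>0$ with the following property. For almost every $S\in\cM_0$, and for every $S$ if $\cM_0$ is a closed orbit, each $\ZZ^d$-cover $\tS$ of $S$ satisfies
\[
N(\tS,L)=c(\tS)\,\pi L^2+O(L^{2-\delta})
\]
for some $c(\tS)\ge0$. The implied constant depends on $\tS$.
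\end{bigthm}

In particular, a power saving holds over every square-tiled surface, of any genus. It is new already in the setting of \cite{AP}. The exponent does not depend on the cover, but it is not explicit.

The second result has no hypothesis on $S$. Roughly speaking, a cylinder is \emph{good} if it lifts to all the covers in the monodromy orbit of $\tS$; see Definition~\ref{def:good}. Let $N_\good(S,L)$ count good cylinders of length at most $L$. Write $a_t=\operatorname{diag}(e^t,e^{-t})$, and let $r_\theta$ be the rotation by $\theta$.

\begin{bigthm}\label{thm:B}
Let $\tS$ be any $\ZZ^d$-cover of any translation surface $S$. Then
\[
N(\tS,L)=N_\good(S,L)+o(L^2),
\]
and there is a constant $c(\tS)\ge0$ such that
\[
\lim_{T\to\infty}\frac1T\int_0^T e^{-2t}N(\tS,e^t)\,dt=\pi\,c(\tS).
\]
Moreover, \eqref{eq:asymptotic} holds in each of the following cases.
\begin{enumerate}[\upshape(i)]
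\item $c(\tS)=0$. This happens if and only if $S$ has no good cylinder. It happens whenever some $\eta_i$ has non-zero holonomy, and whenever $d\ge1$ and the orbit of $S$ is dense in a component of its stratum.
\item Large circles around $S$ equidistribute in its orbit closure $\cM_0$, that is,
\begin{equation}\label{eq:circles}
\frac1{2\pi}\int_0^{2\pi}\varphi(a_tr_\theta S)\,d\theta\xrightarrow{t\to\infty}\int_{\cM_0}\varphi\qquad\text{for all }\varphi\in C_c(\cM_0).
\end{equation}
\end{enumerate}
\end{bigthm}

We do not prove \eqref{eq:asymptotic} unconditionally for every $S$. For $d=0$ that statement is the counting problem on compact surfaces, and Theorem~\ref{thm:B} shows that covers require nothing beyond the usual input \eqref{eq:circles} for that problem. Solan \cite{Sol} has announced that \eqref{eq:circles} always holds, as conjectured by Forni (see \cite{For21}). We have not seen a manuscript and do not use this result. Granting it, Theorem~\ref{thm:B} gives \eqref{eq:asymptotic} for every cover of every surface.

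The error term in Theorem~\ref{thm:B} is optimal, so Theorem~\ref{thm:A} cannot be extended to all surfaces.

\begin{bigthm}\label{thm:C}
Let $\eps(L)$ be a positive function tending to $0$. There is a zero holonomy $\ZZ$-cover $\tS$ of a surface in $\cH(2)$ such that $c(\tS)=0$, and $N(\tS,L)>\eps(L)L^2$ for arbitrarily large $L$.
\end{bigthm}

Finally, consider the compact surface $\tS^q=\tS/q\ZZ^d$, with the metric pulled back from $S$. Let $c(\tS^q)$ be the constant of its own counting problem, defined by the average in Theorem~\ref{thm:B}. The following extends \cite[Theorem~C]{AP}, where $q$ is prime.

\begin{bigthm}\label{thm:D}
For every $\ZZ^d$-cover of every translation surface, $q^{-d}c(\tS^q)\to c(\tS)$ as $q\to\infty$ through all positive integers.
\end{bigthm}

\subsection{Related results}
On compact surfaces, exact asymptotics are due to Veech \cite{Vee89} for Veech surfaces and to Eskin and Masur \cite{EMa} for almost every surface. Nevo, R\"uhr and Weiss \cite{NRW} added a power saving to the latter. The averaged asymptotic for every surface is due to Eskin, Mirzakhani and Mohammadi \cite{EMM}.

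Good cylinders go back to Avila and Hubert \cite{AH}. Pardo \cite[Theorem~4.1]{Par18} proved that the remaining cylinders that lift, called bad, number $o(L^2)$ when the cover is defined by a two-dimensional subbundle of absolute homology with non-zero Lyapunov exponents. In \cite{Par20} he obtained a power saving for Veech wind-tree billiards. Artigiani and Pardo \cite{AP} handle relative homology in genus $2$ by combining the arithmeticity of the monodromy with reduction modulo primes. These three papers are the closest to ours. Counting modulo $q$ on generic surfaces in strata is studied in \cite{MR,ACMSS}.

\subsection{A sketch of the proofs}
We prove that the homology classes of cylinders do not concentrate on any rational subspace $W$ that is not invariant under the monodromy (Theorem~\ref{thm:bad}). No description of the monodromy group is needed.

The proof is an induction on $\dim W$. Renormalize until the cylinders being counted have moderate length. If those of them that lie in $W$ span a smaller subspace, the induction applies. Otherwise $W$ is spanned by short vectors. The pair formed by the surface and $W$ then lies in a bounded part of an infinite cover of the orbit closure, and we must show that this is rare.

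For Theorem~\ref{thm:B}, we show that large circles escape to infinity in that cover. The results of \cite{EMM} give this only on average over the radius. We remove the average by using that a negative power of the Hodge norm is superharmonic, together with a drift argument for relative homology. For Theorem~\ref{thm:A}, we prove a spectral gap for all these infinite covers at once. The use of the Laplacian of the Hodge norm comes from Forni \cite{For02}, see also \cite{Fil}. The passage between random walks and circles is in the spirit of Chaika and Eskin \cite{CE}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and counts good cylinders. Section~\ref{sec:hodge} studies the Hodge norm and the subspaces spanned by cylinders. Escape of mass and the spectral gap are proved in Sections~\ref{sec:escape} and~\ref{sec:gap}. Section~\ref{sec:reduction} contains the induction and the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}, except for the criteria in (i). These, and Theorem~\ref{thm:C}, are proved in Section~\ref{sec:subquadratic}. Section~\ref{sec:finite} proves Theorem~\ref{thm:D}.

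\section{Preliminaries}\label{sec:prelim}

\subsection{Translation surfaces}
Let $G=\SL_2(\RR)$, and let $\|g\|$ be the operator norm. We rescale $S$ to have area one and label the points of $\Sigma$. A cylinder $C$ is always maximal in $S\setminus\Sigma$. Its length is $|C|$, and the class of its core curve, defined up to sign, is $\gamma_C\in H_1(S\setminus\Sigma;\ZZ)$. Put
\[
V=H_1(S\setminus\Sigma;\QQ),\qquad V^*=H_1(S,\Sigma;\QQ),\qquad H=H_1(S;\QQ).
\]
The intersection pairing $\langle\cdot,\cdot\rangle$ makes $V$ and $V^*$ dual. The inclusion $H\subset V^*$ is dual to the natural surjection $p\colon V\to H$. For $U\subset H$, we write $U^\perp\subset H$ for the symplectic orthogonal.

By \cite{EMi,EMM}, the orbit closure $\cM_0$ of $S$ is an affine invariant submanifold. That is, it is the image of a connected orbifold under a proper immersion which, before normalizing the area, is complex linear in period coordinates. It carries an ergodic probability measure in the Lebesgue class.

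Let $\cM$ be a component of the finite cover of this orbifold obtained by choosing a basis of $H_1(S\setminus\Sigma;\ZZ/3\ZZ)$. Let $\nu$ be the lifted probability measure, and regard $S$ as a point of $\cM$. Then $\cM$ is a manifold, over which $V$, $V^*$ and $H$ are local systems. Let $\Gamma\subset\mathrm{GL}(V)$ be the monodromy group. The word \emph{invariant}, for vectors and subspaces, refers to $\Gamma$.

The group $\Gamma$ acts trivially on $V^*/H$, and semisimply on $H$ \cite{AEM,Fil}. Its elements are congruent to the identity modulo $3$. So the eigenvalues of each element generate a torsion-free group, and each element generates a Zariski connected subgroup. Hence \emph{the Zariski closure of $\Gamma$ is connected}. In particular, in any representation of this closure, a vector or subspace that is not invariant has an infinite orbit.

A countable $\Gamma$-set defines a cover $\pi\colon\widehat\cM\to\cM$, and we use no other covers. The group $G$ acts on $\widehat\cM$ by parallel transport. It preserves the measure $\hat\nu$ obtained from $\nu$ and the counting measure on the fibers. We write $\cM_e$ for the connected cover defined by the orbit of an element $e$.

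A point of a cover is \emph{generic} if its image in $\cM_0$ lies on no proper affine invariant submanifold. Thus $S$ is generic. A sequence in a cover is \emph{admissible} if its projection to $\cM$ converges to a generic point.

\subsection{\texorpdfstring{$\ZZ^d$}{Zd}-covers of translation surfaces}
The cover $\tS$ corresponds to a surjection $\gamma\mapsto\langle\gamma,\eta\rangle$ from $H_1(S\setminus\Sigma;\ZZ)$ to $\ZZ^d$. We treat the preimages of $\Sigma$ as marked points. Then $N(\tS,L)$ is the number of cylinders $C$ of $S$ with $|C|\le L$ and $\langle\gamma_C,\eta\rangle=0$.

\begin{definition}[Good and bad cylinders]\label{def:good}
Let $K\subset V^*$ be the smallest invariant subspace containing $\eta_1,\dots,\eta_d$. A cylinder $C$ on a surface in $\cM$ is \emph{good} if $\gamma_C\in\ann(K)$. A cylinder on $S$ is \emph{bad} if $\langle\gamma_C,\eta\rangle=0$ and $C$ is not good.
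\end{definition}

Thus $N(\tS,L)=N_\good(S,L)+N_\bad(S,L)$. This is the definition of \cite{Par18,AP}, except that we have first passed to a finite index subgroup of the monodromy. For a subspace $W\subset V$, let $W^\circ$ be its largest invariant subspace. If $W=\ann(\eta_1,\dots,\eta_d)$, the bad cylinders are those with $\gamma_C\in W\setminus W^\circ$.

\subsection{Equidistribution}
On any cover, let $A_tf(x)=\frac1{2\pi}\int_0^{2\pi}f(a_tr_\theta x)\,d\theta$. For $T\ge1$, let $\mu_T$ be the law of $r_\phi a_tr_\theta$, where $\phi$, $\theta$ and $t\in[T,2T]$ are independent and uniform. This measure is symmetric and absolutely continuous. Put $P_Tf(x)=\int f(gx)\,d\mu_T(g)$, $P=P_1$ and $\mu=\mu_1$. On rotation invariant functions,
\begin{equation}\label{eq:walk}
P_T^k=\int_0^{2kT}A_t\,d\varrho_k(t),
\end{equation}
where $\varrho_k$ is the law of $\log\|g_k\cdots g_1\|$, for independent $g_i$ of law $\mu_T$.

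\begin{theorem}[{\cite[Theorems 2.2, 2.6, 2.9 and Propositions 2.13, 2.16]{EMM}}]\label{thm:EMM}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item There are countably many affine invariant submanifolds in $\cM_0$. Every closed $G$-invariant subset is a finite union of them.
\item Let $\cN\subset\cM$ be the preimage of a proper, possibly empty, affine invariant submanifold. There are $f\colon\cM\to[1,\infty]$ and $\beta>0$ with the following properties. The function $f$ is bounded on compact subsets of $\cM\setminus\cN$, and its sublevel sets are relatively compact in $\cM\setminus\cN$. For each $c>0$, we have $A_tf\le cf+\beta$ for all large $t$.
\item Let $\cM'$ be a connected finite cover of $\cM$, with lifted probability measure $\nu'$, and let $\varphi$ be bounded and continuous on $\cM'$. If $x$ is generic, then $\frac1T\int_0^TA_t\varphi(x)\,dt\to\nu'(\varphi)$. If $T$ is fixed, $(x_n)$ is admissible and $k_n\to\infty$, then $\frac1{k_n}\sum_{i<k_n}P_T^i\varphi(x_n)\to\nu'(\varphi)$.
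\end{enumerate}
\end{theorem}

Part (c) is stated in \cite{EMM} for strata, and it lifts to $\cM'$ in the standard way. A limit measure projects to the affine measure, so it has a bounded density with respect to $\nu'$. It is also horocycle invariant, or stationary, so the density is $G$-invariant. Finally, $\nu'$ is ergodic by Hopf's argument. In the same way, \eqref{eq:circles} implies that $A_t\varphi(S)\to\nu(\varphi)$ on $\cM$.

\begin{lemma}\label{lem:tight}
Let $\eps>0$.
\begin{enumerate}[\upshape(a)]
\item There is a compact set $F\subset\cM$ of generic points such that
\[
\limsup A_{t_n}\one_{\cM\setminus O}(x_n)\le\eps
\]
for every open $O\supset F$, every admissible $(x_n)$ and all $t_n\to\infty$.
\item Let $\phi_t$ be functions on $\cM$ such that $\limsup\phi_{t_n}(x_n)\le0$ for every admissible $(x_n)$ and all $t_n\to\infty$. Let $F$ be any compact set of generic points. Then there are $\tau$ and a relatively compact open set $O\supset F$ such that $\phi_t\le\eps$ on $O$ for all $t\ge\tau$.
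\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate the pairs $(f_i,\beta_i)$, $i\ge1$, given by Theorem~\ref{thm:EMM}(b). Let $F_i$ be the closure of $\{f_i\le2^i\beta_i/\eps\}$, and let $F=\bigcap F_i$. An open set containing $F$ contains a finite intersection of the $F_i$. Since $f_i(x_n)$ is eventually bounded, $\limsup A_{t_n}f_i(x_n)\le\beta_i$. Markov's inequality gives (a).

If (b) failed, there would be $t_n\ge n$ and points $x_n$ approaching $F$ with $\phi_{t_n}(x_n)>\eps$. A subsequence of $(x_n)$ would be admissible, a contradiction.
\end{proof}

\subsection{Siegel--Veech constants}
Let $N(y,R)$ count all cylinders of length at most $R$ on $y\in\cM$. We use the following facts.
\begin{itemize}
\item For every $R$ and every $x\in\cM$,
\begin{equation}\label{eq:EM}
\sup_{t>0}A_t\bigl(N(\cdot,R)^{3/2}\bigr)(x)<\infty\qquad\text{and}\qquad N(\cdot,R)\in L^{3/2}(\nu).
\end{equation}
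See \cite[Theorems 5.1, 5.2 and Lemma 5.5]{EMa} and \cite[\S2]{NRW}.
\item We have $\|P\|<1$ on the space $L^2_0(\cM,\nu)$ of functions of mean zero \cite[Theorem 2.3 and Remark 2.4]{AG}.
\item In any unitary representation of $G$ with $\|P\|<1$, there is $\sigma>0$ such that, uniformly over all $\SO(2)$-eigenvectors $f$,
\begin{equation}\label{eq:decay}
\|A_tf\|\ll e^{-\sigma t}\|f\|.
\end{equation}
See \cite[\S3]{NRW}.
\end{itemize}

Let $\cM'$ be a connected finite cover of $\cM$. Let $\cC$ be the family of cylinders whose classes lie in a given symmetric subset of $V$ that is invariant under the monodromy of $\cM'$. Denote its counting function by $N_\cC$, and set
\[
c(\cC)=\frac1\pi\int N_\cC(y,1)\,d\nu'(y),\qquad \hat f(y)=\frac12\sum_{C\in\cC}\sum_\pm f(\pm\hol_y\gamma_C).
\]
The Siegel--Veech formula \cite{Vee98} states that $\int\hat f\,d\nu'=c(\cC)\int_{\RR^2}f$. We define $c(\tS)$ to be the constant of the family of good cylinders on $\cM$.

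The next statement is essentially contained in \cite{EMa,EMM,NRW}. We include a proof, with the test function of \cite{NRW}.

\begin{proposition}\label{prop:good}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item If $x$ is generic, then $\frac1T\int_0^Te^{-2t}N_\cC(x,e^t)\,dt\to\pi c(\cC)$.
\item If $\cM'=\cM$ and \eqref{eq:circles} holds, then $N_\cC(S,L)=c(\cC)\pi L^2+o(L^2)$.
\item If $\cM'=\cM$, then $\int|N_\cC(y,L)-c(\cC)\pi L^2|\,d\nu(y)=O(L^{2-\delta})$, where $\delta>0$ depends only on $\cM$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Delta=\{(u,v):|u|\le v\le1\}$, a triangle of area one, and let $\phi=\widehat{\one_\Delta}$. Computing the set of angles for which $a_tr_\theta$ sends a given vector into $\Delta$, we find
\begin{equation}\label{eq:sandwich}
N_\cC(y,e^t)\le\frac{\pi}{\arctan e^{-2t}}\,A_t\phi(y)\le N_\cC\bigl(y,e^t\sqrt{1+e^{-4t}}\bigr).
\end{equation}

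The function $\phi$ is continuous almost everywhere. Indeed, for almost every $y$, no cylinder has holonomy on $\partial\Delta$, and integral classes with parallel holonomies on $y$ have parallel holonomies nearby. The area of a cylinder is the determinant of two such holonomies. So cylinders of bounded length near $y$ have area bounded below, and they are deformations of cylinders of $y$. Since $\phi\le N(\cdot,2)$, the bound \eqref{eq:EM} makes $\phi$ uniformly integrable along circles. Thus equidistribution applies to $\phi$, and \eqref{eq:sandwich} gives (a) and (b).

For (c), let $M$ be a positive integer. Let $\psi$ be the Fej\'er mean of order $M$ of $\min(\phi,M)$ for the action of $\SO(2)$. By the Siegel--Veech formula, $\|\phi\circ r_\theta-\phi\|_1\ll|\theta|$. Together with \eqref{eq:EM}, this gives $\|\phi-\psi\|_1\ll M^{-1/2}$. Moreover, $\psi$ is a sum of $O(M)$ eigenvectors of norm at most $M$. By \eqref{eq:decay},
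\[
\|A_t\phi-c(\cC)\|_1\ll M^{-1/2}+M^2e^{-\sigma t}.
\]
Take $M$ to be about $e^{\sigma t/3}$. The two outer terms of \eqref{eq:sandwich} differ by $O(1)$ in $L^1$, so (c) follows.
\end{proof}

\section{The Hodge norm and subspaces spanned by cylinders}\label{sec:hodge}

\subsection{Superharmonicity}
We write $\|\cdot\|$ for the Hodge norm on $H_\RR\cong H^1(S;\RR)$ and on $\bigwedge^jH_\RR$. It is rotation invariant. The element $g$ acts by a $\|g\|^2$-quasiconformal map, so it changes $\log\|w\|$ by at most $j\log\|g\|$.

By parallel transport, a vector $w$ at $y$ defines a real analytic function $\|w\|$ on the Teichm\"uller disk $\SO(2)\backslash G$ of $y$. The operators $A_t$ take means over concentric hyperbolic circles. Let $I_y\subset\bigwedge^jH_\RR$ be the set of vectors whose norm is constant on this disk. For $j=1$, part (a) below follows from the formulas of \cite{For02}.

\begin{lemma}\label{lem:hodge}
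Let $w\in\bigwedge^jH_\RR$ be non-zero.
\begin{enumerate}[\upshape(a)]
\item There is $\alpha=\alpha(j)>0$ such that $\|w\|^{-2\alpha}$ is superharmonic on each Teichm\"uller disk. In particular, $\log\|w\|$ is subharmonic.
\item The set $I_y$ is a subspace. Its Hodge orthogonal complement is preserved by parallel transport along the disk.
\item If $w\notin I_y$, then $P\log\|w\|>\log\|w\|$ at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over the disk, $\bigwedge^jH$ is a polarized variation of Hodge structures of weight $j$. In a holomorphic coordinate $z$, the flat connection is $D+\Theta\,dz+\Theta^*d\bar z$; see \cite{Sch}. Here $D$ preserves the Hodge product $(\cdot,\cdot)$ and the Hodge decomposition, $\Theta$ lowers the Hodge degree by one, $\Theta^*$ is its adjoint, and $D_{\bar z}\Theta=0$. As $w$ is flat, $D_zw=-\Theta w$ and $D_{\bar z}w=-\Theta^*w$. So $Q=\|w\|^2$ satisfies
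\begin{equation}\label{eq:variation}
\partial_zQ=-2(\Theta w,w),\qquad\partial_z\partial_{\bar z}Q=2\bigl(\|\Theta w\|^2+\|\Theta^*w\|^2\bigr).
\end{equation}

Let $w_0,\dots,w_j$ be the Hodge components of $w$. Put $x_i=\|w_i\|^2$ and $m_i=|(\Theta w_i,w_{i-1})|$. Then $m_i^2\le x_{i-1}\|\Theta w_i\|^2$ and $m_i^2\le x_i\|\Theta^*w_{i-1}\|^2$. By the Cauchy--Schwarz inequality,
\[
|\partial_zQ|^2\le4\Bigl(\sum_{i=1}^jm_i\Bigr)^2\le2\,\partial_z\partial_{\bar z}Q\cdot\sum_{i=1}^j\frac{x_{i-1}x_i}{x_{i-1}+x_i},
\]
where $0/0=0$. The last sum is at most $\sum(x_{i-1}+x_i)/4\le Q/2$. Equality would force $x_0=0$ and $x_{i-1}=x_i$ for all $i$, which is impossible. By compactness of the simplex, the sum is at most $Q/(2+2\alpha)$ for some $\alpha=\alpha(j)>0$. Hence $(1+\alpha)|\partial_zQ|^2\le Q\,\partial_z\partial_{\bar z}Q$. This says that $Q^{-\alpha}$ is superharmonic, and proves (a).

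By \eqref{eq:variation}, $w'\in I_y$ if and only if $\Theta w'=\Theta^*w'=0$ on the whole disk. These conditions are linear. They imply $\partial_z(w,w')=-2(w,\Theta^*w')=0$ for every flat $w$, so the real function $(w,w')$ is constant. This proves (b).

If (c) fails, then the subharmonic function $u=\log\|w\|$ is harmonic near $y$, and hence everywhere by analyticity. The Laplacian of $e^{-2\alpha u}$ is then $4\alpha^2|\nabla u|^2e^{-2\alpha u}$. By (a), $u$ is constant.
\end{proof}

\subsection{The span of the cylinders}

\begin{lemma}\label{lem:span}
There is an invariant subspace $Z\subset H$ containing $p(\gamma_C)$ for every cylinder $C$ on every $y\in\cM$. If $y$ is generic, these classes span $Z$, and every $h\in H_\RR\cap I_y$ lies in $Z_\RR^\perp$.
\end{lemma}

\begin{proof}
Let $Z_y$ be the span of the classes $p(\gamma_C)$ on $y$. Cylinders persist under small deformations, so $Z_y\subset Z_{y'}$ for $y'$ near $y$. Hence the set $O$ where $\dim Z_y$ is maximal is open and $G$-invariant, and $Z_y$ is locally constant on it. By Theorem~\ref{thm:EMM}(a), the complement of $O$ is the preimage of finitely many proper affine invariant submanifolds. So $O$ contains all generic points, and its complement has real codimension at least $2$. It follows that $O$ is connected and $\pi_1(O)\to\pi_1(\cM)$ is onto. Thus $Z_y$ extends from $O$ to an invariant subspace $Z$, which contains every $Z_y$.

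The Hodge norm of $p(\gamma_C)$ is at most the square root of the ratio of length to height of $C$. It therefore tends to $0$ along the ray of the disk that contracts $C$. If $\|h\|$ is constant, then $|\langle\gamma_C,h\rangle|\le\|p(\gamma_C)\|\,\|h\|$ forces $\langle\gamma_C,h\rangle=0$.
\end{proof}

Fix an invariant complement $H'$ of $Z^\perp$ in $H$, and put
\begin{equation}\label{eq:b}
b(y)=\min_{0\ne h\in H'_\RR}\bigl(P\log\|h\|-\log\|h\|\bigr)(y).
\end{equation}
This function is continuous, with values in $[0,2]$. By Lemmas~\ref{lem:hodge}(c) and~\ref{lem:span}, it is positive at generic points.

\subsection{Relative homology}
Let $\mathcal A=\operatorname{Hom}_\Gamma(H,H')$, with trivial $\Gamma$-action, and set
\[
E=(\mathcal A\otimes V^*)\big/\ker(\mathcal A\otimes H\to H'),
\]
where the map is evaluation. Then $E$ contains $H'$, the action on $E/H'$ is trivial, and $\Gamma$ preserves a lattice in $E$.

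For $\xi\in V^*_\RR$ at $y$, let $|\xi|$ be the infimum of $\sum|c_i|\operatorname{length}(s_i)$ over all expressions $\xi=\sum c_is_i$ by saddle connections. This is a continuous, rotation invariant norm, and $g$ changes $\log|\xi|$ by at most $\log\|g\|$. Since $E$ is a quotient of a sum of copies of $V^*$, we obtain a norm $|\cdot|$ on $E_\RR$ with the same properties.

Let $\cG$ be the cover of $\cM$ defined by the set of all subspaces $W\subset V$. Let $\cG^*$ be the part where $W$ is not invariant and $p(W)\subset Z$.

\begin{lemma}\label{lem:types}
Each component $\cM_W$ of $\cG^*$ admits a covering map over $\cM$ onto one of the following:
\begin{itemize}
\item $\cM_U$, for a non-invariant subspace $U\subset H$ (absolute type);
\item $\cM_e$, for a non-invariant vector $e\in E$ (relative type).
\end{itemize}
\end{lemma}

\begin{proof}
If $U=p(W)$ is not invariant, we are in the first case. Suppose that it is invariant. As $Z^\perp\subset U^\perp$, semisimplicity provides $a\in\mathcal A$ with kernel $U^\perp$. Choose $\xi\in\ann(W)$ whose orbit is not contained in $\ann(W)$, and let $e$ be the class of $a\otimes\xi$. For $g\in\Gamma$ we have $g\xi-\xi\in H$ and $ge-e=a(g\xi-\xi)$. Since $H\cap\ann(W)=U^\perp$, it follows that $ge=e$ if and only if $g\xi\in\ann(W)$. So $e$ is not invariant, and it is fixed by the stabilizer of $W$.
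\end{proof}

\section{Escape of mass in infinite covers}\label{sec:escape}

\begin{lemma}\label{lem:cesaro}
Let $\widehat\cM$ be one of the covers $\cM_U$ or $\cM_e$ of Lemma~\ref{lem:types}. Let $\cK\subset\widehat\cM$ be compact, $(z_n)$ admissible, and $k_n\to\infty$. Then, for each $T$,
\[
\frac1{k_n}\sum_{i<k_n}P_T^i\one_\cK(z_n)\to0.
\]
\end{lemma}

\begin{proof}
In both cases, $\widehat\cM$ is defined by the infinite orbit of a vector in an invariant lattice. For $\cM_U$ this vector is $w\otimes w$, where $w$ generates the top exterior power of $U\cap H_1(S;\ZZ)$. Reduction modulo $q$ gives an intermediate finite cover, whose degree $n_q$ tends to infinity with $q$. The image of $\cK$ in this cover is closed and has normalized measure at most $\hat\nu(\cK)/n_q$. Apply Theorem~\ref{thm:EMM}(c), and let $q\to\infty$.
\end{proof}

We now remove the average.

\begin{proposition}\label{prop:escape}
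Let $\cK\subset\cG^*$ be compact, $(z_n)$ an admissible sequence in $\cG^*$, and $t_n\to\infty$. Then $A_{t_n}\one_\cK(z_n)\to0$.
\end{proposition}

\begin{proof}
The set $\cK$ meets finitely many components. By Lemma~\ref{lem:types}, it suffices to prove the same statement in $\cM_U$ and in $\cM_e$.

\smallskip
\emph{Absolute type.} With $w$ as in the previous proof, let $f=\min(1,\|w\|^{-2\alpha})$ on $\cM_U$. It is superharmonic on each disk, so $A_tf$ is non-increasing in $t$. Put $k_n=\lfloor t_n/2\rfloor$. By \eqref{eq:walk},
\[
A_{t_n}f(z_n)\le\frac1{k_n}\sum_{i<k_n}P^if(z_n).
\]
Let $O\subset\cM$ be open and relatively compact, with $\nu(O)>1-\eps$. Since $w$ is integral, the set $\{f\ge\eps\}\cap\pi^{-1}(\overline O)$ is compact. By Theorem~\ref{thm:EMM}(c) and Lemma~\ref{lem:cesaro}, the upper limit of the right-hand side is at most $2\eps$. Hence
\begin{equation}\label{eq:absolute}
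A_{t_n}f(z_n)\to0.
\end{equation}
This suffices, because $f$ has a positive minimum on $\cK$.

\smallskip
\emph{Relative type, step 1: growth in $H'$.} Let $\kappa=\frac12\int b\,d\nu\in(0,1]$. By subharmonicity and \eqref{eq:b}, for $0\ne h\in H'_\RR$ and $t\ge2k$,
\[
A_t\log\|h\|-\log\|h\|\ge P^k\log\|h\|-\log\|h\|\ge\sum_{i<k}P^ib.
\]
By Theorem~\ref{thm:EMM}(c), for every admissible $(y_n)$, all non-zero $h_n\in H'_\RR$ and all $s_n\to\infty$,
\begin{equation}\label{eq:linear}
\liminf\frac1{s_n}\bigl(A_{s_n}\log\|h_n\|-\log\|h_n\|\bigr)(y_n)\ge\kappa.
\end{equation}
The function $\log|h|-\log\|h\|$ is bounded over compact subsets of $\cM$, and $a_sr_\theta$ changes it by at most $2s$. By Lemma~\ref{lem:tight}(a), its circle averages in \eqref{eq:linear} are $o(s_n)$. So \eqref{eq:linear} also holds for the norm $|\cdot|$.

\smallskip
\emph{Step 2: drift on $\cM_e$.} Fix $\eps>0$, and a compact set $F$ of generic points with $\nu(F)>1-\eps$. By Step 1 and Lemma~\ref{lem:tight}(b), there are $T\ge1$ and a relatively compact open set $O\supset F$ such that
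\[
P_T\log|h|\ge\log|h|+\kappa T/2\qquad\text{over $O$, for all }0\ne h\in H'_\RR.
\]
Let $v=\log|e|$ on $\cM_e$. The image of $e$ in $E/H'$ is invariant. So over $\overline O$ we can write $e=h+e'$, with $h\in H'_\RR$ and $|e'|$ bounded. As $\mu_T$ has compact support, it follows that $P_Tv\ge v+\kappa T/4$ over $O$ wherever $|e|$ is large. Since $e$ ranges in a lattice, the remaining points over $O$ lie in a compact set $\cK_0$. Moreover, $P_Tv\ge v-2T$ everywhere. Thus
\[
P_Tv-v\ge\kappa T/4-3T\,\one_{\mathcal B},\qquad\text{where }\mathcal B=\cK_0\cup\pi^{-1}(\cM\setminus O).
\]

\smallskip
\emph{Step 3: conclusion.} By Furstenberg's theorem \cite{Fur}, $k^{-1}\log\|g_k\cdots g_1\|$ converges in probability to some $\ell>0$, for independent $g_i$ of law $\mu_T$. Put $k_n=\lfloor t_n/\ell\rfloor$ and $Y_i=g_i\cdots g_1z_n$. Let $\Xi_n$ be the proportion of indices $i<k_n$ with $Y_i\in\mathcal B$. By Theorem~\ref{thm:EMM}(c) and Lemma~\ref{lem:cesaro}, $\limsup\mathbf E\,\Xi_n\le\eps$.

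The difference
\[
v(Y_k)-v(Y_0)-\sum_{i<k}(P_Tv-v)(Y_i)
\]
is a martingale with bounded increments, so at $k=k_n$ it is $o(k_n)$ in probability. Also $v(z_n)$ is bounded below. When $\Xi_n\le\kappa/24$, the sum above is at least $\kappa Tk_n/8$. By Markov's inequality,
\[
\limsup\mathbf P\bigl(v(Y_{k_n})<\kappa Tk_n/10\bigr)\le24\eps/\kappa.
\]

If $a_{t_n}r_\theta z_n\in\cK$, then $v(a_tr_\theta z_n)\le O(1)+|t-t_n|$ for every $t$. The measure $\varrho_{k_n}$ is concentrated where $|t-t_n|=o(k_n)$. By \eqref{eq:walk}, the probability above is therefore at least $(1-o(1))A_{t_n}\one_\cK(z_n)$. Since $\kappa$ does not depend on $\eps$, we conclude by letting $\eps\to0$.
\end{proof}

\section{A spectral gap for infinite covers}\label{sec:gap}

For an integrable function $m$ on a cover, define its \emph{defect} by
\[
\dft(m)=\int\|m\circ g-m\|_{L^1(\hat\nu)}\,d\mu(g).
\]
A \emph{field} is a measurable function $m\ge0$ whose sum on each fiber is $1$. We view it as a family of probability measures on the fibers. Pushing forward by a map of covers does not increase the defect.

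\begin{lemma}\label{lem:drift}
Let $v$ be a measurable function on a cover. Suppose that, almost everywhere, $|v(gz)-v(z)|\le C\log\|g\|$ and $Pv-v\ge b_0\circ\pi$, where $b_0>0$. If $m_n\ge0$ has sum at most $1$ on each fiber and $\dft(m_n)\to0$, then $\int m_n\,d\hat\nu\to0$.
\end{lemma}

\begin{proof}
Since $\mu$ is symmetric and $\hat\nu$ is invariant,
\[
\int(Pv-v)m_n\,d\hat\nu=\frac12\iint\bigl(v(gz)-v(z)\bigr)\bigl(m_n(z)-m_n(gz)\bigr)\,d\hat\nu\,d\mu\le C\dft(m_n).
\]
So the fiber sums of $m_n$ tend to $0$ in $L^1(b_0\nu)$. They are bounded by $1$, so they also tend to $0$ in $L^1(\nu)$.
\end{proof}

\begin{proposition}\label{prop:gap}
We have $\|P\|<1$ on $L^2(\cG^*,\hat\nu)$.
\end{proposition}

\begin{proof}
Suppose not. Then there are unit vectors $\psi_n\ge0$, each supported on one component, such that $(P\psi_n,\psi_n)\to1$. This implies $\dft(\psi_n^2)\to0$.

Let $\bar\psi_n$ be the function on $\cM$ whose square is the fiber sum of $\psi_n^2$. By the Cauchy--Schwarz inequality, $(P\bar\psi_n,\bar\psi_n)\ge(P\psi_n,\psi_n)$. The spectral gap on $\cM$ then gives $\bar\psi_n\to1$ in $L^2$. So normalizing $\psi_n^2$ on each fiber changes it by $o(1)$ in $L^1$. We obtain fields $m_n$, each supported on one component, with $\dft(m_n)\to0$. After passing to a subsequence, these components all have the same type. We push the fields forward by the maps of Lemma~\ref{lem:types}.

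\smallskip
\emph{Absolute type.} We may assume that the $m_n$ live on the cover defined by all non-invariant subspaces $U\subset H$ of a fixed dimension $j$. Let $w$ be the integral $j$-vector of $U$, and let $w'$ be its component orthogonal to $I_y$. If $y$ is generic, then $\|w\|$ is not constant on the disk, by \eqref{eq:absolute}. Hence $w'\ne0$. By Lemma~\ref{lem:hodge}(b), $w'$ is flat along the disk.

Take $v=\log\|w'\|$, and let $b_0(y)$ be the minimum of $P\log\|\cdot\|-\log\|\cdot\|$ over the unit vectors orthogonal to $I_y$. It is positive by Lemma~\ref{lem:hodge}(c). Lemma~\ref{lem:drift} gives $\int m_n\,d\hat\nu\to0$, which is absurd.

\smallskip
\emph{Relative type.} Now the $m_n$ live on the cover defined by $E$. Each $m_n$ is supported on non-invariant vectors that have one and the same image $\xi_n\in E/H'$. We use two observations.
\begin{enumerate}[(1)]
\item Given fields $m,m'$ and $\lambda,\lambda'\in\QQ$, draw $e$ and $e'$ independently in each fiber. The law of $\lambda e+\lambda'e'$ is a field of defect at most $\dft(m)+\dft(m')$.
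\item If a sequence of fields supported on $H'$ has defects tending to $0$, then their mass on $H'\setminus\{0\}$ tends to $0$. This is Lemma~\ref{lem:drift}, with $v=\log\|h\|$ and $b_0=b$.
\end{enumerate}

After discarding finitely many terms, the span of $\{\xi_k:k\ge n\}$ does not depend on $n$. Fix $n$. Then $\xi_n$ is a linear combination of at most $\dim E$ of the $\xi_k$, with indices as large as we like. By (1), there are fields $m'_1,m'_2,\dots$ supported over $\xi_n$ with $\dft(m'_k)\to0$.

The difference of independent samples of $m'_k$ and $m'_l$ lies in $H'$. The total mass of its law at $0$ is the $L^2$ product $(m'_k,m'_l)$. By (1) and (2), this product tends to $1$ as $k,l\to\infty$. Since $\|m'_k\|_2\le1$, the sequence $(m'_k)$ converges in $L^2$ to a unit vector $m'\ge0$. It is integrable by Fatou's lemma. Also $Pm'=m'$, because $\|Pm'_k-m'_k\|_2^2\le\dft(m'_k)$.

Let $e$ be non-invariant and $\cK\subset\cM_e$ compact. By Lemma~\ref{lem:cesaro} and dominated convergence,
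\[
(m',\one_\cK)=\Bigl(m',\frac1k\sum_{i<k}P^i\one_\cK\Bigr)\to0.
\]
So $m'$ is supported on invariant vectors. In particular, there is an invariant vector $e_n\in E$ over $\xi_n$.

Finally, translate $m_n$ by $-e_n$. This gives a field with the same defect, supported on $H'\setminus\{0\}$. Letting $n\to\infty$ contradicts (2).
\end{proof}

\section{Reduction to good cylinders}\label{sec:reduction}

For $y\in\cM$, define
\[
B(y,L)=\sup_{W\subset V}\#\{C\text{ on }y:\ |C|\le L,\ \gamma_C\in W\setminus W^\circ\}.
\]
Then $N_\bad(S,L)\le B(S,L)$, simultaneously for all covers of $S$.

\begin{theorem}\label{thm:bad}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item For every generic $y$, we have $B(y,L)=o(L^2)$.
\item There is $\delta>0$ such that $\int B(y,L)\,d\nu(y)=O(L^{2-\delta})$.
\end{enumerate}
\end{theorem}

Let $\chi_\rho$ be the indicator function of the set of $(y,W)\in\cG$ such that $y$ has a cylinder with $|C|\le\rho$ and $\gamma_C\in W\setminus W^\circ$. Put
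\[
\Phi_{j,\rho,t}(y)=\sup_{\dim W\le j}A_t\chi_\rho(y,W).
\]
Note that $\Phi_{0,\rho,t}=0$. Let $\cK_R$ be the set of $(y,W)$ such that $W$ is not invariant and is spanned by classes of cylinders of length at most $R$ on $y$. By Lemma~\ref{lem:span}, $\cK_R\subset\cG^*$.

\begin{lemma}\label{lem:induction}
Let $j\ge1$, $0\le\tau\le t$ and $R=2\rho e^\tau$. Then
\begin{equation}\label{eq:induction}
\Phi_{j,\rho,t}\le\tfrac32A_{t-\tau}\Phi_{j-1,2\rho,\tau}+\tfrac32\sup_WA_{t-\tau}\one_{\cK_R}(\cdot,W).
\end{equation}
\end{lemma}

\begin{proof}
Write $a_\tau r_\phi a_{t-\tau}=r_{\phi_1}a_{t'}r_{\phi_2}$ with $t'\ge0$. Then $e^t|\cos\phi|\le e^{t'}\le e^t$. For two thirds of the angles $\phi$ we have $|\cos\phi|\ge1/2$, and then $\chi_\rho(a_tz)\le\chi_{2\rho}(a_{t'}z)$ for all $z$. By rotation invariance,
\[
A_t\chi_\rho\le\tfrac32A_{t-\tau}A_\tau\chi_{2\rho}.
\]
It remains to show that, if $\dim W\le j$,
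\[
A_\tau\chi_{2\rho}(y,W)\le\Phi_{j-1,2\rho,\tau}(y)+\one_{\cK_R}(y,W).
\]
This is clear if $W$ is invariant or if $(y,W)\in\cK_R$. Otherwise, let $W'$ be the span of the classes that lie in $W$ and belong to cylinders of length at most $R$ on $y$. Then $\dim W'<j$. Any cylinder detected by the left-hand side has length at most $R$ on $y$. So its class lies in $W'\setminus W^\circ\subset W'\setminus W'^\circ$, and the left-hand side is at most $A_\tau\chi_{2\rho}(y,W')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bad}]
Let $D=\dim V$. A vector of length at most $e^t$ has length at most $2$ after applying $a_tr_\theta$, for a proportion at least $e^{-2t}/\pi$ of the angles. By H\"older's inequality,
\begin{equation}\label{eq:holder}
B(y,e^t)\le\pi e^{2t}\Bigl(A_t\bigl(N(\cdot,2)^{3/2}\bigr)(y)\Bigr)^{2/3}\,\Phi_{D,2,t}(y)^{1/3}.
\end{equation}

(a) By \eqref{eq:EM} and \eqref{eq:holder}, it suffices to prove the following by induction on $j$: for every $\rho$, every admissible $(x_n)$ and all $t_n\to\infty$, we have $\Phi_{j,\rho,t_n}(x_n)\to0$.

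Fix $\eps>0$, and let $F$ be given by Lemma~\ref{lem:tight}(a). By the induction hypothesis and Lemma~\ref{lem:tight}(b), there are $\tau$ and a relatively compact open set $O\supset F$ such that $\Phi_{j-1,2\rho,\tau}\le\eps$ on $O$. Locally on $\cM$, cylinders of length at most $R=2\rho e^\tau$ have only finitely many classes. So $\cK_R\cap\pi^{-1}(O)$ lies in a compact set $\cK\subset\cG^*$. By \eqref{eq:induction},
\[
\Phi_{j,\rho,t_n}(x_n)\le\tfrac32\Bigl(\eps+2A_{t_n-\tau}\one_{\cM\setminus O}(x_n)+\sup_WA_{t_n-\tau}\one_\cK(x_n,W)\Bigr).
\]
The last term tends to $0$ by Proposition~\ref{prop:escape}, and the upper limit of the middle one is at most $2\eps$. As $\eps$ is arbitrary, the induction is complete.

(b) By \eqref{eq:EM}, \eqref{eq:holder} and H\"older's inequality, it suffices to prove that $\|\Phi_{j,\rho,t}\|_1\ll_\rho e^{-\delta_jt}$ for some $\delta_j>0$. Again we use induction on $j$.

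Let $\cK'$ be the part of $\cK_R$ over $\{N(\cdot,R)\le e^{3\tau}\}$. By the Siegel--Veech formula, the complement of the latter set has measure $O_\rho(e^{-\tau})$. Each subspace in $\cK'$ is spanned by at most $D$ cylinder classes, so $\hat\nu(\cK')\ll e^{3D\tau}$. Bound the supremum over $W$ by the $\ell^2$ norm on the fiber. Proposition~\ref{prop:gap} and \eqref{eq:decay} give
\[
\int\sup_WA_{t-\tau}\one_{\cK'}(y,W)\,d\nu(y)\le\|A_{t-\tau}\one_{\cK'}\|_{L^2(\cG^*)}\ll e^{-\sigma(t-\tau)}e^{3D\tau/2}.
\]
Integrating \eqref{eq:induction}, we obtain
\[
\|\Phi_{j,\rho,t}\|_1\ll_\rho e^{-\delta_{j-1}\tau}+e^{-\tau}+e^{-\sigma(t-\tau)+3D\tau/2}.
\]
Take $\tau$ to be a sufficiently small multiple of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $X(y,L)$ be either $B(y,L)$ or the count of cylinders with class in a fixed invariant subspace of $V$. There are countably many such functions. Each is non-decreasing in $L$ and satisfies $X(gy,L)\le X(y,\|g\|L)$. By Proposition~\ref{prop:good}(c) and Theorem~\ref{thm:bad}(b),
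\[
\int|X(y,L)-c_X\pi L^2|\,d\nu(y)=O(L^{2-\delta}),
\]
where $c_B=0$ and $\delta$ depends only on $\cM$. Since
\[
0\le N(\tS,L)-N_\good(S,L)\le B(S,L),
\]
it suffices to turn these estimates into pointwise ones.

Let $L_k=k^{4/\delta}$. By the Borel--Cantelli lemma, for almost every $y$ the error at $L_k$ is at most $L_k^{2-\delta/2}$ for all large $k$. As $L_{k+1}/L_k=1+O(L_k^{-\delta/4})$, monotonicity gives the error $O(L^{2-\delta/4})$ for all $L$.

Now suppose that $\cM_0$ is a closed orbit. Then $\{gS:\|g\|\le e^\eps\}\subset\cM$ has measure $\gg\eps^3$. On this set, $X(y,e^{-\eps}L)\le X(S,L)\le X(y,e^\eps L)$. Averaging over it, we find that the error at $S$ is $O(\eps L^2+\eps^{-3}L^{2-\delta})$. Take $\eps=L^{-\delta/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The point $S$ is generic in its own orbit closure, so $N_\bad(S,L)=o(L^2)$ by Theorem~\ref{thm:bad}(a). The averaged asymptotic and case (ii) follow from Proposition~\ref{prop:good}(a) and (b). Case (i) follows from Proposition~\ref{prop:vanishing} below.
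\end{proof}

\section{Sub-quadratic growth}\label{sec:subquadratic}

Sub-quadratic growth was found in \cite[Theorem~B]{AP} for a family of staircases. The next result shows that it is the typical behavior.

\begin{proposition}\label{prop:vanishing}
We have $c(\tS)>0$ if and only if $S$ has a good cylinder. In that case, every class in $K$ has zero holonomy on every surface in $\cM$.
\end{proposition}

A non-zero class cannot have zero holonomy on an open subset of a stratum. So the proposition gives both criteria in Theorem~\ref{thm:B}(i).

\begin{proof}
A good cylinder on $S$ persists on an open subset of $\cM$, so $c(\tS)>0$ by the Siegel--Veech formula. The converse follows from Proposition~\ref{prop:good}(a).

Suppose that there is a good cylinder. For some $R$, the surfaces with a good cylinder of length less than $R$ form a non-empty open set. For almost every $y$, the ray $\{a_ty\}_{t\ge0}$ visits a compact subset of this set at arbitrarily large times. Such a surface $y$ has no vertical saddle connection, and its vertical flow is uniquely ergodic by Masur's criterion \cite{Mas92}. The visits provide good cylinders $C_n$ on $y$ whose holonomies have real part tending to $0$. Hence $|C_n|\to\infty$, and their directions tend to the vertical.

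Orient the $C_n$ upwards. Any limit of the transverse measures defined by their core curves, divided by $|C_n|$, is invariant under the vertical flow. So it is the Lebesgue transverse measure. Therefore $\langle\gamma_{C_n},\xi\rangle/|C_n|\to\pm\operatorname{Re}\hol_y(\xi)$ for every $\xi\in V^*$. For $\xi\in K$ the left-hand side vanishes. Thus $\operatorname{Re}\hol$ vanishes on $K$ almost everywhere, and then everywhere by continuity. Applying a rotation, we see that the imaginary part vanishes too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $a>0$, take the rectangle $[0,2+a]\times[0,1]$ and glue its vertical sides. Divide the bottom side into segments $s_1,s_2,s_3$ of lengths $1,1,a$, and glue them to the top side in the reverse order. This gives a surface $S_a\in\cH(2)$. The class $\eta=s_1-s_2$ is primitive and has zero holonomy. Let $\tS_a$ be the corresponding $\ZZ$-cover.

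If $a$ is rational, then $S_a$ is square-tiled up to scale, and its monodromy acts by affine homeomorphisms. These preserve $\ker\hol$, so $K\subset\ker\hol$. The horizontal core curve $\gamma$ satisfies $\langle\gamma,\xi\rangle=\pm\operatorname{Im}\hol(\xi)$ for all $\xi$. So the horizontal cylinder is good, and $c(\tS_a)>0$.

Fix $n$ and a rational $a$. By Theorem~\ref{thm:A}, there is $L\ge n$ with $N(\tS_a,L/2)>\eps(L)L^2$. For $a'$ near $a$, these finitely many cylinders persist on $S_{a'}$, with the same classes and with length at most $L$. Hence the set
\[
\{a>0:\ N(\tS_a,L)>\eps(L)L^2\text{ for some }L\ge n\}
\]
contains an open dense set. By Baire's theorem, the intersection of these sets over all $n$ is uncountable.

By McMullen's theorem \cite{McM}, every orbit in $\cH(2)$ is closed or dense. There are countably many closed orbits. In each of them, the ratio of the lengths of two parallel saddle connections takes countably many values. So $S_a$ has a dense orbit, after normalizing the area, for all but countably many $a$. For these $a$, Proposition~\ref{prop:vanishing} gives $c(\tS_a)=0$.
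\end{proof}

\section{Finite intermediate covers}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Suppose that $\langle\gamma_C,\eta\rangle$ has order $m$ in $(\ZZ/q\ZZ)^d$. Then $C$ lifts to $q^d/m$ cylinders of length $m|C|$ on $\tS^q$. For an integral class $\gamma\in V$, let $\omega_q(\gamma)$ be the average of $\operatorname{ord}(\langle\gamma,\eta'\rangle)^{-3}$ over the finite orbit of $\eta$ modulo $q$, where $\eta'$ runs through this orbit. The function $\omega_q$ is $\Gamma$-invariant. Apply Proposition~\ref{prop:good}(a) on the cover of $\cM$ defined by this orbit, once for each order $m$. This gives
\[
q^{-d}c(\tS^q)=\frac1\pi\int_\cM\sum_{|C|\le1}\omega_q(\gamma_C)\,d\nu.
\]
We have $0\le\omega_q\le1$, and $\omega_q=1$ on $\ann(K)$. By dominated convergence, it suffices to show that $\omega_q(\gamma)\to0$ for each $\gamma\notin\ann(K)$.

Let $X$ be the span of $\Gamma\gamma$, and let $r=\dim X$. Since the Zariski closure of $\Gamma$ is connected, $\Gamma\gamma$ is not contained in a finite union of proper subspaces of $X$. So for any $n\ge r$ we can choose, inductively, $\gamma_1,\dots,\gamma_n\in\Gamma\gamma$ such that any $r$ of them form a basis of $X$. There is an integer $J\ge1$ such that the lattice generated by any $r$ of them contains $J\gamma'$ for every $\gamma'\in\Gamma\gamma$. Choose also $\gamma_0\in\Gamma\gamma$ with $\langle\gamma_0,\eta\rangle\ne0$, and fix an integer $M\ge1$.

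Suppose that, for some $g\in\Gamma$, the element $\langle\gamma_i,g\eta\rangle$ has order at most $M$ modulo $q$ for $r$ values of $i$. Then
\[
M!\,J\,\langle\gamma_0,\eta\rangle=M!\,J\,\langle g\gamma_0,g\eta\rangle\equiv0\pmod q,
\]
which is impossible for large $q$. Hence, for large $q$,
\[
n\,\omega_q(\gamma)=\sum_{i=1}^n\omega_q(\gamma_i)\le r-1+nM^{-3}.
\]
Letting $n$ and $M$ tend to infinity completes the proof.
\end{proof}

\end{document}
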